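# TEX-DF: Tilting and Extrapolation Attain the Canonical Monte Carlo Rate, up to Logarithms, in Derivative-Free Stochastic Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shashaani, Hashemi and Pasupathy conjectured that their derivative-free method ASTRO-DF converges at the canonical Monte Carlo rate $W^{-1/2}$, where $W$ counts simulation calls. We show that no method does so on all analytic strongly convex functions, but that a logarithmic correction suffices on a far larger class. We construct one algorithm, TEX-DF, whose iterates converge almost surely to a global minimizer with error at most $(\log W)^C/\sqrt W$ for every level-bounded objective that is Lipschitz and subanalytic near its minimizers. The objective may be nonconvex and nondifferentiable, its minimizers may be degenerate and nonisolated, and the noise needs only a bounded variance. The algorithm estimates the optimal values of linearly tilted problems and extrapolates the tilt to zero. The exponent $C$ depends on the instance, and we prove that it must. We also prove that, over a subanalytic family of smooth objectives, the best uniform rate for the gradient norm is $W^{-1/4}$ in the worst case, up to a logarithm.

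## 1. INTRODUCTION

Running a simulation $W$ times at one point estimates an expectation with error of order $W^{-1/2}$. This is the *canonical Monte Carlo rate*. It is natural to ask whether a minimizer of the expectation can be located at the same rate when no derivatives are observed.

Shashaani, Hashemi and Pasupathy [25] proved that their adaptive sampling trust-region method, ASTRO-DF, is consistent, and conjectured that it attains the canonical rate. The guarantees proved since are much slower: $W^{-1/6}$ for the gradient norm, up to logarithms [16], and $W^{-1/4}$ with common random numbers [12]. This paper determines how close to the canonical rate a derivative-free method can come on objectives built from finitely many analytic pieces.

### 1.1. Problem Statement

The problem is

$$\text{Problem } P:\quad \text{minimize } f(x)=\mathbb E[F(x)] \ \text{ over } x\in\mathbb R^d .$$

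Each oracle call at a point $x$ returns a new realization of $F(x)$. Neither gradients nor common random numbers are available. We write $X(W)$ for the incumbent solution of an algorithm after $W$ calls.

As in [16, 25], the objective is held fixed while $W\to\infty$. An algorithm attains the canonical rate at $f$ if $\sqrt W\,\|\nabla f(X(W))\|$ is stochastically bounded. We will bound the distance from $X(W)$ to a minimizer. This is a stronger requirement when $\nabla f$ is Lipschitz, and it remains meaningful when $\nabla f$ does not exist.

### 1.2. Complications

The first difficulty is that values carry little information about derivatives. Even for strongly convex functions of Hölder smoothness $\beta$, the minimax error is of order $W^{-(\beta-1)/(2\beta)}$ [7, 22]. Higher-order models help only if $f$ is very smooth at the solution.

The second is degeneracy. If $f$ grows like $\|x-x^*\|^{10}$, then an error of $W^{-1/2}$ in function values leaves a region of radius $W^{-1/20}$ in which points cannot be ranked. If the minimizers form a continuum, nothing in the values singles out a limit for the iterates.

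The third is that kinks, flat directions and singular solution sets can occur together, and their types are unknown to the algorithm.

### 1.3. TEX-DF and Overview of Contribution

TEX-DF (tilt and extrapolate, derivative-free) never tries to resolve the singularity at the solution. It works with the optimal value $V(p)$ of the *tilted* function $f(x)-\langle p,x\rangle$. A known tilt can be subtracted from the simulation output at no cost.

For example, if $f(x)=|x-a|^r$ with rational $r>1$, then $V(t)=-at-c\,t^{r/(r-1)}$ for $t>0$. The minimizer $a$ is a coefficient in an expansion in a root of $t$. It can therefore be computed from values of $V$ at tilts that are not small.

Two facts make this work for every subanalytic $f$. Along almost every direction, such an expansion exists and converges, so tilts larger than a negative power of $\log W$ suffice. At those tilts the sublevel sets are comparable to ellipsoids, so a trust-region search finds $V(p)$ at nearly the canonical rate. The results are as follows.

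1. **The rate is attainable up to logarithms (Theorem 5.6).** Suppose $f$ is Lipschitz and subanalytic near its compact set of minimizers, and bounded away from its minimum elsewhere. Then, with probability one, there are a global minimizer $x^*$ and a finite $C$ such that
$$\|X(W)-x^*\|\le (\log W)^C/\sqrt W\quad\text{for all large } W .$$
The algorithm is given only the dimension.

2. **The logarithms are necessary (Theorem 5.7).** Every algorithm, ASTRO-DF included, misses the canonical rate by a factor $\log W$ on some analytic strongly convex function. No single exponent $C$ works for all analytic functions.

3. **Uniform guarantees have exponent $1/4$ (Theorem 5.8).** Over a known subanalytic family with Lipschitz gradients and interior minimizers, the gradient norm can be made $O((\log W/W)^{1/4})$ uniformly, in every dimension. The exponent cannot be improved in general.

Thus the conjecture of [25] is false as stated, and true up to logarithms for a different algorithm on a large class. On that class, the almost-sure cost of finding an $\varepsilon$-stationary point falls from $\varepsilon^{-6}$ to $\varepsilon^{-2}$, up to logarithms.

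**Remark 1.** The class contains all coercive real-analytic functions and all coercive, locally Lipschitz semialgebraic functions. It also contains coercive functions built from analytic ones by finitely many sums, products, maxima and minima. Analytic objectives are common in simulation. For instance, the expectation of any bounded performance measure, even a discontinuous one, is analytic in the natural parameters of an exponential family of inputs.

## 2. PRELIMINARIES

### 2.1. Notation and Convention

The norm is Euclidean, $\mathcal B$ is the closed unit ball, and $e_1,\dots,e_d$ is the standard basis. The $i$th coordinate of $x$ is $x^i$, and $\mathcal Q_k=[-k,k]^d$. We write $f^*$ for the minimum of $f$ and $\mathcal X^*$ for its set of global minimizers. "Almost every" refers to Lebesgue measure.

### 2.2. Key Definitions

**Definition 2.1 (Subanalytic sets and functions).** A set is *semianalytic* if, near each point of the ambient space, it is a finite union of sets defined by finitely many analytic equations and inequalities. A bounded set is *subanalytic* if it is a projection of a bounded semianalytic set. An unbounded set is called subanalytic here if its image under the coordinatewise map $s\mapsto s/\sqrt{1+s^2}$ is subanalytic. (Such sets are often called globally subanalytic.) A function is subanalytic if its graph is.

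**Definition 2.2 (Regular functions).** Let $\phi$ attain its minimum $V$ on a set $\mathcal D$, and put $\Lambda(\eta)=\{x\in\mathcal D:\phi(x)\le V+\eta\}$. For $\kappa\in(0,1]$, we call $\phi$ *$\kappa$-regular on $\mathcal D$* if the following holds. For each $\eta\in(0,\kappa]$ there are a point $z$ and a $d\times d$ matrix $A$, with smallest singular value at least $\kappa\eta$, such that

$$z+\kappa A\mathcal B\subseteq\Lambda(\eta/8),\qquad \Lambda(\eta)\subseteq z+A\mathcal B. \tag{2.1}$$

A $\kappa$-regular function is $\kappa'$-regular for every $\kappa'\in(0,\kappa]$.

### 2.3. Useful Results

The following facts are standard; see [4, 8, 9, 10].

**Theorem 2.3.**

(i) Semialgebraic sets are subanalytic. A set defined from subanalytic sets by Boolean operations and quantifiers over real variables is subanalytic.

(ii) A subanalytic subset of $\mathbb R$ is a finite union of points and intervals. The boundary of a subanalytic subset of $\mathbb R^d$ has measure zero. A subanalytic function on $\mathbb R^d$ is $C^3$ on an open subanalytic set of full measure.

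(iii) (Puiseux expansion.) If $q:(0,t_0)\to\mathbb R$ is subanalytic and bounded, then $q(t)=h(t^{1/m})$ for all small $t>0$, where $m\ge1$ is an integer and $h$ is holomorphic near $0$. In particular, if $q(t)>0$ for all small $t$, then $q(t)>t^{C}$ for some $C$ and all small $t$.

We also need a stable form of Richardson extrapolation. For $j=1,\dots,M$, put

$$u_j=\frac{j^2}{M^2},\qquad w_j=2(-1)^{j-1}\frac{(M!)^2}{(M-j)!\,(M+j)!}. \tag{2.2}$$

**Lemma 2.4.** We have $|w_j|\le2$. If $g$ is holomorphic near the disc $|z|\le2$ and bounded by $B$ on it, then

$$\Big|\sum_{j=1}^M w_j\,g(u_j)-g(0)\Big|\le 4MB\,2^{-M}.$$

*Proof.* The ratio of factorials in (2.2) equals $\binom{2M}{M-j}/\binom{2M}{M}\le1$. Direct computation gives $w_j=\prod_{l\ne j}l^2/(l^2-j^2)$, the value at $0$ of the $j$th Lagrange polynomial for the nodes $u_l$. The formula is therefore exact for polynomials of degree less than $M$. By Cauchy's estimates, $g$ differs from its Taylor polynomial of degree $M-1$ by at most $2B\,2^{-M}$ on $[0,1]$, and the two agree at $0$. ∎

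## 3. RELATED WORK

### 3.1. Stochastic Approximation and Convex Problems

For a nondegenerate minimizer, Fabian's higher-order difference schemes [13] approach the exponent $1/2$ as smoothness increases. Chen [7] and Polyak and Tsybakov [22] identified the optimal exponent for each Hölder class, and recent work settles the dependence on dimension [1, 28]. These rates require curvature at the solution, and they stay polynomially below the canonical rate when smoothness there is finite. Near-parametric rates for estimating analytic functions and their derivatives are classical [15], but do not by themselves locate a degenerate minimizer.

For degenerate analytic objectives, the known rates for stochastic gradient search depend on the Łojasiewicz exponent [26]. For convex objectives, the optimality *gap* can be reduced at nearly the canonical rate [19], with a polynomial dependence on dimension that has been studied closely [23]. Instance-dependent lower bounds for *locating* the minimizer of a convex function worsen as the function flattens [5, 29]. They do not contradict Theorem 5.6, because they require a guarantee at a given budget or confidence for neighboring functions as well. A similar gap between fixed-instance and minimax rates is known for finite mixtures [17].

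### 3.2. Stochastic Trust-Region Methods

Ha, Shashaani and Pasupathy [16] proved an almost-sure sample complexity of $\varepsilon^{-6}$, up to slowly varying factors, for ASTRO-DF without common random numbers. With common random numbers and Lipschitz sample paths the exponent becomes $4$; see also Dzahini, Shashaani and Cartis [12]. These results apply to all objectives with Lipschitz gradients, including ones outside our class. They bound the gradient norm and give no rate for the iterates.

### 3.3. Sources of the Method

Extrapolating a Puiseux series to a singular solution is the idea of the power-series endgame of Morgan, Sommese and Wampler [20]. Extrapolation in a regularization parameter is studied by Bach [3]. That generic tilts produce well-behaved minimizers is due, for semialgebraic functions, to Drusvyatskiy, Ioffe and Lewis [11]; Lemma 5.1 is a self-contained variant.

Our inner search combines the zooming principle of continuum-armed bandits [6] with maximum-volume simplices, as in barycentric spanners [2]. We also use the median of means [21] and Lepski's selection rule [18]. The upper bound in Theorem 5.8 follows the reduction from decision making to online regression in [14], with a weight update in the spirit of Catoni [24]. To our knowledge, Theorem 5.6 is new even for real-analytic objectives.

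## 4. TEX-DF OVERVIEW AND ALGORITHM LISTING

TEX-DF runs a sequence of *jobs* indexed by integers $n,k\ge1$. Job $(n,k)$ aims at accuracy $2^{-n}$. The index $k$ is a guess at how difficult the instance is. The job uses the weights (2.2) and the parameters

$$M=2(n+k),\quad H=4dM,\quad \kappa=H^{-2k\cdot k!},\quad t_j=\Big(\frac{j}{2M}\Big)^{2\cdot k!},\quad c(n,k)=4^n\kappa^{-10d^2}. \tag{4.1}$$

The number $1/\kappa$ is an integer, and

$$\kappa\le H^{-2}\le\frac1{256d^2},\qquad \kappa^{1/k}\le t_j\le4^{-k!}. \tag{4.2}$$

For fixed $k$, the quantities $1/\kappa$ and $1/t_j$ grow only polynomially in $n$. This is why the loss in the final rate is logarithmic.

---

**Algorithm 1. TEX-DF**

1. Draw $v$ uniformly from $\mathcal B$. Put $p_0(t)=tv$, and $p_i(t)=tv+t^2e_i$ for $i=1,\dots,d$. The initial incumbent is $0$.
2. Run the jobs in increasing order of their *priority* $2^kc(n,k)$, breaking ties arbitrarily. In job $(n,k)$:

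   (a) *Tilt.* For $0\le i\le d$ and $1\le j\le M$, compute $\widehat V_{ij}=\texttt{Zoom}(p_i(t_j),n,k)$.

   (b) *Extrapolate.* Define the point $X_{n,k}$ by
   $$X_{n,k}^i=\sum_{j=1}^M w_j\,\frac{\widehat V_{0j}-\widehat V_{ij}}{t_j^2},\qquad i=1,\dots,d.$$

   (c) *Select.* For each index $l$ with a finished job, let $n_l$ be the largest $n'$ such that job $(n',l)$ is finished, and put $Y_l=X_{n_l,l}$. The new incumbent is $Y_l$ for the smallest such $l$ that satisfies
   $$\|Y_l-Y_{l'}\|\le2\cdot2^{-n_{l'}}\quad\text{for all such } l'>l .$$

---

**Algorithm 2.** $\texttt{Zoom}(p,n,k)$

Let $\mathcal G_0=\kappa^4\mathbb Z^d$. For $s=0,1,\dots,n$, put $\eta_s=\kappa2^{-s}$ and do the following.

1. *Evaluate.* At each $x\in\mathcal G_s\cap\mathcal Q_k$, take $1/\kappa$ batches of $\kappa^{-1}\eta_s^{-2}$ oracle calls. Let $\widehat\phi(x)$ be a median of the batch means, minus $\langle p,x\rangle$. Let $\widehat V$ be the smallest of these estimates.
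2. *Screen.* Keep the points with $\widehat\phi(x)\le\widehat V+\eta_s/4$.
3. *Update the trust region.* Among the kept points, choose $b_0,\dots,b_d$, with repetition allowed, to maximize $|\det(b_1-b_0,\dots,b_d-b_0)|$. Put
$$\mathcal G_{s+1}=\Big\{b_0+\sum_{i=1}^d\lambda_i(b_i-b_0):\ \lambda_i\in\kappa^2\mathbb Z,\ |\lambda_i|\le\kappa^{-2d}\Big\}.$$

Return the last value of $\widehat V$.

---

The trust region in Algorithm 2 is a parallelepiped whose shape is learned from the kept points. At a smooth nondegenerate minimizer its radius $\Delta$ is proportional to $\sqrt{\eta_s}$, so the sample size is proportional to $\Delta^{-4}$, as in ASTRO-DF. At a kink it becomes much thinner across the kink than along it.

Each set $\mathcal G_s\cap\mathcal Q_k$ is nonempty, since it contains $0$ or $b_0$. It has at most $\kappa^{-5d^2}$ points. An estimate at stage $s$ uses $\kappa^{-4}4^s$ calls. Since $\tfrac43(d+1)M\le H$ and $n+1\le H$, job $(n,k)$ computes at most $\kappa^{-6d^2}$ estimates and uses between $4^n$ and $c(n,k)$ calls.

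## 5. CONVERGENCE ANALYSIS OF TEX-DF

We make two assumptions. None of the quantities in them is known to the algorithm.

**Assumption 1.** The set $\mathcal X^*$ is nonempty and compact. It has a compact neighborhood $\mathcal U$ such that $f|_{\mathcal U}$ is Lipschitz and subanalytic, and
$$\gamma:=\inf_{x\notin\mathcal U}f(x)-f^*>0 .$$

**Assumption 2.** Conditionally on the past, a call at $x$ returns a value with mean $f(x)$ and variance at most $\sigma^2<\infty$.

Outside $\mathcal U$, no regularity beyond measurability is required of $f$. Put

$$\phi_p(x)=f(x)-\langle p,x\rangle,\qquad V(p)=\min_{x\in\mathcal U}\phi_p(x),\qquad G=-V .$$

The function $G$ is convex, and every minimizer of $\phi_p$ on $\mathcal U$ is a subgradient of $G$ at $p$. Let $\kappa^*(p)$ be the supremum of the $\kappa\in(0,1]$ for which $\phi_p$ is $\kappa$-regular on $\mathcal U$, or $0$ if there is none. By Theorem 2.3(i), both $G$ and $\kappa^*$ are subanalytic.

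### 5.1. Main Results

Lemmas 5.1 and 5.2 describe the tilted problems. Lemma 5.3 shows that Algorithm 2 solves them when its estimates are accurate, and Lemma 5.4 shows that they eventually are. Theorem 5.5 then bounds the error of one job, and Theorem 5.6 gives the rate.

**Lemma 5.1.** Let Assumption 1 hold. There is $\delta>0$ such that $\kappa^*(p)>0$ for almost every $p$ with $\|p\|<\delta$.

*Proof.* By compactness, minimizers of $\phi_p$ on $\mathcal U$ approach $\mathcal X^*$ as $p\to0$. Choose $\delta$ so that they lie in the interior of $\mathcal U$ when $\|p\|<\delta$.

The sets on which $\nabla^2G$ has a given rank are subanalytic. By Theorem 2.3(ii), almost every $p$ therefore has a neighborhood on which $G$ is $C^3$ and $\nabla^2G$ has constant rank. Fix such a $p$ with $\|p\|<\delta$. For small $q$, the unique minimizer of $\phi_{p+q}$ is $\nabla G(p+q)$.

Put $z=\nabla G(p)$. Let $\mathcal T$ and $\mathcal N$ be the range and kernel of $\nabla^2G(p)$, with orthogonal projections $\Pi_{\mathcal T}$ and $\Pi_{\mathcal N}$. Constants below may depend on $p$.

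We first claim that, for some $r>0$,

$$G(p+q)=G(p)+\langle q,z\rangle\qquad\text{for } q\in\mathcal N,\ \|q\|\le r. \tag{5.1}$$

In a small ball about $p$, consider the fiber $\{p':\nabla G(p')=z\}$. By the constant rank theorem, it is a manifold of dimension $\dim\mathcal N$, with tangent space $\mathcal N$ at $p$. It is also convex, since it is the set of minimizers of $G-\langle z,\cdot\rangle$ in that ball. Hence it lies in $p+\mathcal N$ and, having the same dimension, is relatively open there. This proves (5.1).

*Outer inclusion.* Suppose $y\in\mathcal U$ and $\phi_p(y)\le V(p)+\eta$. For every $q$ we have $G(p+q)\ge\langle q,y\rangle-\phi_p(y)$, and so

$$\langle q,y-z\rangle\le\eta+G(p+q)-G(p)-\langle q,z\rangle .$$

Taking the supremum over $\|q\|=\sqrt\eta$ gives $\|y-z\|=O(\sqrt\eta)$ for small $\eta$. Taking $q\in\mathcal N$ with $\|q\|\le r$ and using (5.1) gives $\|\Pi_{\mathcal N}(y-z)\|\le\eta/r$. Thus, for some $C_1\ge1$ and all small $\eta$, the second inclusion in (2.1) holds with

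$$A=C_1\big(\sqrt\eta\,\Pi_{\mathcal T}+\eta\,\Pi_{\mathcal N}\big).$$

The smallest singular value of $A$ is at least $\eta$.

*Inner inclusion.* Let $a\in\mathcal T$ and $b\in\mathcal N$ be small. Choose $q\in\mathcal T$ with $\nabla^2G(p)q=a$, so that $\|q\|=O(\|a\|)$. The point $x'=\nabla G(p+q)$ lies in $\mathcal U$ and satisfies

$$x'=z+a+O(\|a\|^2),\qquad \phi_p(x')-V(p)=G(p)-G(p+q)+\langle q,x'\rangle=O(\|a\|^2).$$

The point $z+a+b$ also lies in $\mathcal U$, because $z$ is interior. Since $\phi_p$ is Lipschitz on $\mathcal U$,

$$\phi_p(z+a+b)-V(p)\le C_2\big(\|a\|^2+\|b\|\big).$$

On $z+\kappa A\mathcal B$, the right side is at most $C_2(\kappa^2C_1^2+\kappa C_1)\eta$. This is at most $\eta/8$ when $\kappa$ is small. ∎

Algorithm 1 estimates the difference quotients

$$q_i(t)=\frac{V(p_0(t))-V(p_i(t))}{t^2},\qquad i=1,\dots,d .$$

**Lemma 5.2.** Let Assumption 1 hold. For almost every $v\in\mathcal B$, the following statements are true.

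(a) The function $\langle v,\cdot\rangle$ has a unique maximizer $x^*$ on $\mathcal X^*$.

(b) There are an integer $m_0\ge1$, constants $\rho,B>0$, and functions $h_1,\dots,h_d$, holomorphic near $|z|\le\rho$ and bounded by $B$ there, such that
$$h_i(0)=(x^*)^i,\qquad q_i(t)=h_i(t^{1/m_0})\quad\text{for } 0<t\le\rho^{m_0}.$$

(c) There are $C_0,t_0>0$ such that $\kappa^*(p_i(t))>t^{C_0}$ for $0<t\le t_0$ and $0\le i\le d$.

*Proof.* Part (a) holds wherever the support function of $\mathcal X^*$ is differentiable, which is almost everywhere.

For (b), let $y_i(t)$ minimize $\phi_{p_i(t)}$ on $\mathcal U$. Comparing with $x^*$ gives

$$0\le f(y_i(t))-f^*\le\langle p_i(t),\,y_i(t)-x^*\rangle .$$

So every limit point $y$ of $y_i(t)$ as $t\downarrow0$ belongs to $\mathcal X^*$. Since $p_i(t)/t\to v$, it also satisfies $\langle v,y-x^*\rangle\ge0$. By (a), $y_i(t)\to x^*$ for $0\le i\le d$.

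Now $q_i(t)=[G(p_0(t)+t^2e_i)-G(p_0(t))]/t^2$, and the subgradient inequalities give

$$y_0(t)^i\le q_i(t)\le y_i(t)^i .$$

Thus $q_i$ is bounded and tends to $(x^*)^i$. It is subanalytic, so Theorem 2.3(iii) applies. Take $m_0$ to be a common multiple of the $d$ resulting denominators.

For (c), fix $t<\min\{1,\delta/2\}$. The map $v\mapsto p_i(t)$ is an invertible affine map, so Lemma 5.1 gives $\kappa^*(p_i(t))>0$ for almost every $v\in\mathcal B$. By Fubini's theorem, for almost every $v$, the set of such $t$ with $\kappa^*(p_i(t))=0$ has measure zero. This set is subanalytic, hence finite. Apply Theorem 2.3(iii) to $t\mapsto\kappa^*(p_i(t))$. ∎

Call an estimate at stage $s$ of Algorithm 2 *accurate* if $|\widehat\phi(x)-\phi_p(x)|\le\eta_s/16$.

**Lemma 5.3.** Suppose $\phi_p$ is $\kappa$-regular on $\mathcal Q_k$, with minimum $V$ there. If all estimates in $\texttt{Zoom}(p,n,k)$ are accurate, then its output satisfies $|\widehat V-V|\le\kappa2^{-n}$.

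*Proof.* Let $z_s,A_s$ satisfy (2.1) for $\eta=\eta_s$. Put $\theta=2d\kappa^2$. By (4.2), $\theta\le\kappa/(8\sqrt d)$. We prove by induction that

$$\text{each } y\in\Lambda(\eta_s)\text{ has some } g\in\mathcal G_s \text{ with } \|A_s^{-1}(g-y)\|\le\theta. \tag{5.2}$$

For $s=0$, some $g$ lies within $\sqrt d\,\kappa^4$ of $y$, and $\|A_0^{-1}\|\le\kappa^{-2}$. So (5.2) holds.

Assume (5.2) at stage $s$. Apply it to the points $z_s$ and $z_s+(\kappa/2)A_se_i$, $1\le i\le d$, to obtain $g_0,\dots,g_d\in\mathcal G_s$. Since $\theta\le\kappa/2$, these points lie in

$$z_s+\kappa A_s\mathcal B\subseteq\Lambda(\eta_s/8)\subseteq\mathcal Q_k ,$$

and so they are evaluated. Accuracy of the estimates gives

$$V-\eta_s/16\le\widehat V\le V+3\eta_s/16. \tag{5.3}$$

Each $g_i$ has estimate at most $V+3\eta_s/16\le\widehat V+\eta_s/4$, and is kept. Every kept point has true value at most $\widehat V+\eta_s/4+\eta_s/16\le V+\eta_s/2$. In particular, $b_0,\dots,b_d\in\Lambda(\eta_{s+1})$.

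The matrix with columns $A_s^{-1}(g_i-g_0)$ differs from $(\kappa/2)I$ by at most $2\theta\sqrt d\le\kappa/4$ in operator norm. By maximality,

$$|\det(b_1-b_0,\dots,b_d-b_0)|\ge(\kappa/4)^d\,|\det A_s|>0 .$$

Let $y\in\Lambda(\eta_{s+1})$, and write $y=b_0+\sum_i\lambda_i(b_i-b_0)$. The vectors $y-b_0$ and $b_i-b_0$ all lie in $2A_s\mathcal B$. Cramer's rule and Hadamard's inequality give

$$|\lambda_i|\le\frac{2^d|\det A_s|}{(\kappa/4)^d|\det A_s|}\le\kappa^{-2d}.$$

Round each $\lambda_i$ toward zero to a multiple of $\kappa^2$. This produces a point $g\in\mathcal G_{s+1}$. Since $b_i-b_0\in2A_{s+1}\mathcal B$, we have $\|A_{s+1}^{-1}(g-y)\|\le2d\kappa^2$.

This completes the induction. The lemma follows from (5.3) with $s=n$. ∎

**Lemma 5.4.** Let Assumption 2 hold. With probability one, only finitely many jobs contain an inaccurate estimate.

*Proof.* Since $1/\kappa\ge n+k$, all but finitely many jobs satisfy $256\sigma^2\kappa\le1/8$. Consider such a job.

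Conditionally on the past, a batch mean at stage $s$ is unbiased, with variance at most $\sigma^2\kappa\eta_s^2$. By Chebyshev's inequality, its error exceeds $\eta_s/16$ with conditional probability at most $1/8$. A median is inaccurate only if this happens in at least half of the $1/\kappa$ batches. That event has probability at most $2^{1/\kappa}8^{-1/(2\kappa)}=2^{-1/(2\kappa)}$.

The job therefore contains an inaccurate estimate with probability at most

$$\kappa^{-6d^2}2^{-1/(2\kappa)}\le C_d\,2^{-(n+k)/4},$$

where $C_d$ depends only on $d$. This is summable over $(n,k)$, and the first Borel–Cantelli lemma applies. ∎

**Theorem 5.5.** Let Assumption 1 hold, and let $v$ and $x^*$ be as in Lemma 5.2. There is $k_0$ such that, for all $k\ge k_0$ and $n\ge1$,

$$\|X_{n,k}-x^*\|\le2^{-n}$$

whenever all estimates in job $(n,k)$ are accurate.

*Proof.* Choose $k_0\ge\max\{4,m_0,C_0\}$ so large that the following hold for all $k\ge k_0$ and $n\ge1$:

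$$\mathcal U\subseteq\mathcal Q_k,\qquad \kappa\le\gamma/4,\qquad 2k\sqrt d\,4^{-k!}\le\gamma/4, \tag{5.4}$$

$$4^{-k!}\le t_0,\qquad 2^{-k!/m_0}\le\rho,\qquad 8B\,2^{-k}\le\frac1{2\sqrt d}. \tag{5.5}$$

*The tilted values are accurate.* Let $p=p_i(t_j)$, so that $\|p\|\le2\cdot4^{-k!}$. By (5.4), $|\langle p,x\rangle|\le\gamma/4$ on $\mathcal Q_k$. Hence $V(p)\le f^*+\gamma/4$, whereas $\phi_p\ge f^*+3\gamma/4$ on $\mathcal Q_k\setminus\mathcal U$. The minimum of $\phi_p$, and its sublevel sets $\Lambda(\eta)$ for $\eta\le\kappa$, are thus the same on $\mathcal Q_k$ as on $\mathcal U$.

By Lemma 5.2(c) and (4.2),

$$\kappa^*(p)>t_j^{C_0}\ge\kappa^{C_0/k}\ge\kappa .$$

So $\phi_p$ is $\kappa$-regular on $\mathcal Q_k$, and Lemma 5.3 gives $|\widehat V_{ij}-V(p_i(t_j))|\le\kappa2^{-n}$. Using $|w_j|\le2$, $t_j\ge\kappa^{1/k}$ and $k\ge4$, we obtain

$$\Big|X_{n,k}^i-\sum_jw_jq_i(t_j)\Big|\le4M\kappa^{1-2/k}2^{-n}\le\frac{4M}{H^2}\,2^{-n}\le\frac{2^{-n}}{2\sqrt d}. \tag{5.6}$$

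*The extrapolation is accurate.* The integer $m_0$ divides $k!$. By (5.5), the function

$$g(z)=h_i\big((z/4)^{k!/m_0}\big)$$

is holomorphic near $|z|\le2$ and bounded by $B$ there. Since $t_j=(u_j/4)^{k!}$, we have $g(u_j)=q_i(t_j)$. Also $g(0)=(x^*)^i$. Lemma 2.4 and (5.5) give

$$\Big|\sum_jw_jq_i(t_j)-(x^*)^i\Big|\le8(n+k)B\,4^{-(n+k)}\le8B\,2^{-n-k}\le\frac{2^{-n}}{2\sqrt d}. \tag{5.7}$$

By (5.6) and (5.7), each coordinate has error at most $2^{-n}/\sqrt d$. ∎

**Theorem 5.6.** Let Assumptions 1 and 2 hold. With probability one, there are a global minimizer $x^*$ of $f$ and a finite constant $C$ such that the incumbents of TEX-DF satisfy

$$\|X(W)-x^*\|\le\frac{(\log W)^C}{\sqrt W}\qquad\text{for all sufficiently large } W .$$

The point $x^*$ depends only on $f$ and the random vector $v$, and so does $C$. A bound of the same form holds for $f(X(W))-f^*$. It also holds for $\|\nabla f(X(W))\|$ if $\nabla f$ exists and is Lipschitz near $\mathcal X^*$.

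*Proof.* Work on the probability-one event on which Lemmas 5.2 and 5.4 hold, and take $k_0$ from Theorem 5.5.

The priority $2^kc(n,k)$ is strictly increasing in each of $n$ and $k$, and $c(n+1,k)\ge4c(n,k)$. Hence the jobs with priority at most $W/2$ use at most

$$\sum_{k\ge1}\frac43\cdot2^{-k}\cdot\frac W2\le W$$

calls in total, and they are all finished after $W$ calls. In particular, $n_l\to\infty$ for each fixed $l$. At any time, $n_l$ is nonincreasing in $l$.

For large $W$, none of the finitely many exceptional jobs of Lemma 5.4 has the form $(n_l,l)$. Theorem 5.5 then gives $\|Y_l-x^*\|\le2^{-n_l}$ for every available $l\ge k_0$. It follows that

$$\|Y_{k_0}-Y_l\|\le2^{-n_{k_0}}+2^{-n_l}\le2\cdot2^{-n_l}\qquad\text{for all available } l>k_0 .$$

So $k_0$ passes the test in Step 2(c), and the selected index is at most $k_0$. Write $n=n_{k_0}$. The test passed by the selected index gives

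$$\|X(W)-x^*\|\le\|X(W)-Y_{k_0}\|+\|Y_{k_0}-x^*\|\le3\cdot2^{-n}.$$

Job $(n+1,k_0)$ is unfinished, so its priority exceeds $W/2$. By (4.1),

$$2^{k_0}\,4^{n+1}\big(8d(n+1+k_0)\big)^{20d^2k_0\cdot k_0!}>W/2 .$$

Job $(n,k_0)$ is finished, so $4^n\le W$. Together these give

$$2^{-n}=O\big((\log W)^{10d^2k_0\cdot k_0!}/\sqrt W\big),$$

and we may take $C=10d^2k_0\cdot k_0!+1$. The last two assertions follow from the Lipschitz properties, after increasing $C$ by one. ∎

**Remark 2.** The result does not rest on the minimizer having a special location. Replacing $f$ by $f(\cdot-a)$ adds $a^i$ to $q_i$ and leaves $\kappa^*$ unchanged. Given $v$, one $k_0$ therefore serves all translates with $\|a\|\le1$. The probability bound in Lemma 5.4 does not involve $f$.

### 5.2. Sharpness

The next two theorems are proved in the appendices. The first is stated for $d=1$; adding $\sum_{i\ge2}(x^i)^2$ to the objective extends it to any dimension.

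**Theorem 5.7.** Let the noise be independent and standard Gaussian. For every algorithm and every integer $r\ge1$, there are a coercive real-analytic $f:\mathbb R\to\mathbb R$ with a unique minimizer $x^*$, and a constant $c>0$, such that

$$\mathbb P\Big\{|X(W)-x^*|\ge c\,\frac{(\log W)^{2r-1}}{\sqrt W}\Big\}\ge\frac14\qquad\text{for infinitely many } W .$$

For $r=1$ one can arrange $1\le f''\le3$. In that case $\sqrt W\,|f'(X(W))|$ is not stochastically bounded.

In Theorem 5.6, the time at which the rate sets in depends on $f$. To see what holds uniformly, call $\mathcal F=\{f_\theta\}$ a *subanalytic family* if $\theta$ ranges over a subset of a Euclidean space and the set $\{(\theta,x,f_\theta(x)):x\in2\mathcal B\}$ is subanalytic.

**Theorem 5.8.** Let $\mathcal F$ be a known subanalytic family. Suppose that each $f\in\mathcal F$ has an $L$-Lipschitz gradient, maps $2\mathcal B$ into $[0,1]$, and satisfies $f(x)>f(0)$ when $\|x\|=1$. Let Assumption 2 hold with $\sigma$ known.

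(a) There is $K<\infty$ such that, for each $W\ge2$, some method using $W$ calls returns $X$ with
$$\sup_{f\in\mathcal F}\mathbb E\|\nabla f(X)\|^2\le K\sqrt{\log W/W}.$$

(b) There are such a family, consisting of strongly convex functions of one variable, and $c>0$ with the following property. Under standard Gaussian noise, every method using $W$ calls has
$$\sup_{f\in\mathcal F}\mathbb E|f'(X)|^2\ge c/\sqrt W .$$

## 6. FURTHER REMARKS AND DISCUSSION

For Lipschitz subanalytic objectives, the absence of derivatives, convexity, curvature and smoothness at the solution costs only logarithmic factors in the asymptotic rate. The $\Delta^{-4}$ sampling rule of ASTRO-DF is adequate for this purpose. The gain comes from estimating optimal values, which can be done at nearly the canonical rate, and converting them into a location by extrapolation. We close with four comments.

(i) Theorem 5.6 extends to composite objectives $f(x)=\Phi(\mathbb E[F(x)])$, where $F$ is vector valued with bounded variance and $\Phi$ is known and Lipschitz. Apply $\Phi$ to coordinatewise medians in Algorithm 2; only the constants in Lemma 5.4 change. Taking $\Phi=\|\cdot\|$ gives stochastic root finding at the same rate whenever $f$ satisfies Assumption 1, with no monotonicity and with a possibly singular Jacobian.

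(ii) Known constraints are allowed. Let $\mathcal D$ be a compact convex subanalytic set with projection $\Pi$, and let $f$ be Lipschitz and subanalytic on $\mathcal D$. Then $f(\Pi x)+\|x-\Pi x\|$ satisfies Assumption 1, has the same minimizers as the constrained problem, and requires only feasible simulations.

(iii) The result is asymptotic. The parameters (4.1) were chosen to shorten the proofs, and TEX-DF as listed is not a practical solver. Our exponent $C$ is far from the lower bounds of Theorem 5.7, and we do not know its optimal value for a given singularity.

(iv) Singularities such as $x^2\log(1/|x|)$ at a minimizer are not subanalytic, although integration can produce them. Whether a nearly canonical rate holds for all expectations of subanalytic integrands remains open.

## Appendix A. Proof of Theorem 5.7

If two objectives differ by at most $\Delta$ everywhere, then the laws of the first $W$ steps of any algorithm have Kullback–Leibler divergence at most $W\Delta^2/2$. By Pinsker's inequality, their total variation distance is at most

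$$\sqrt W\,\Delta/2. \tag{A.1}$$

Let $\psi(z)=(\sin z/z)^{2r}$. This function is entire, and $|\psi(z)|\le e^{2r|\operatorname{Im}z|}$. On the real line, $0\le\psi(u)\le\min\{1,|u|^{-2r}\}$.

We construct increasing functions $\varphi_j$ with zeros $\xi_j$, starting from $\varphi_0(x)=x$, and put $f_j=\varphi_j^{2r}$. At step $j$, take a small $a_j>0$ with $\sqrt{a_j}\le2^{-j}/20$, and put

$$N_j=\frac{\log(1/a_j)}{4r},\qquad \widetilde\varphi(x)=\varphi_{j-1}(x)-a_j\psi\big(N_j(x-\xi_{j-1})\big).$$

We will choose $\varphi_j$ to be either $\varphi_{j-1}$ or $\widetilde\varphi$. On the strip $|\operatorname{Im}z|\le1$, the perturbation has modulus at most $a_je^{2rN_j}=\sqrt{a_j}$. Whatever choices are made, the limit $\varphi$ is therefore real analytic. By Cauchy's estimate, all these functions have derivative in $[0.95,1.05]$ on $\mathbb R$.

Since $\widetilde\varphi(\xi_{j-1})=-a_j$, the zeros of $\widetilde\varphi$ and $\varphi_{j-1}$ are between $0.9a_j$ and $1.1a_j$ apart. Put $u=N_j(x-\xi_{j-1})$. The mean value theorem and $a_j\le1/N_j$ give

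$$|\widetilde\varphi(x)^{2r}-f_{j-1}(x)|\le2r\,a_j\,\psi(u)\Big(\frac{2|u|+1}{N_j}\Big)^{2r-1}\le K_r\,a_jN_j^{1-2r}, \tag{A.2}$$

where $K_r$ depends only on $r$. Let

$$W_j=\Big\lfloor\Big(\frac{N_j^{2r-1}}{2K_ra_j}\Big)^2\Big\rfloor .$$

By (A.1) and (A.2), the laws of $X(W_j)$ under the two candidate objectives are within $1/4$ in total variation. The events that $X(W_j)$ lies within $0.4a_j$ of the respective minimizers are disjoint. Hence one candidate, which we take as $\varphi_j$, satisfies

$$\mathbb P_{f_j}\{|X(W_j)-\xi_j|\ge0.4a_j\}\ge3/8 .$$

Let $f=\varphi^{2r}$, which is coercive and analytic, and let $x^*$ be the zero of $\varphi$. Choose the $a_j$ to decrease so rapidly that $W_j\uparrow\infty$ and, for every $j$,

$$|x^*-\xi_j|\le0.1a_j,\qquad \sqrt{W_j}\,\sup_x|f(x)-f_j(x)|\le1/4 .$$

This is possible by the bound on the movement of the zeros and by (A.2). Another application of (A.1) gives

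$$\mathbb P_f\{|X(W_j)-x^*|\ge0.3a_j\}\ge1/4 .$$

Finally, $\log W_j\sim8rN_j$. So $0.3a_j\ge c(\log W_j)^{2r-1}/\sqrt{W_j}$ for some $c>0$ and all large $j$.

If $r=1$, then $f''=2(\varphi')^2+2\varphi\varphi''$. On the real line, $|\psi''(u)|=O(1/(1+u^2))$, and $|\varphi(x)|\le1.05(|x-\xi_{j-1}|+1)$. Hence $\sup|\varphi\varphi''|=O(\sum_ja_jN_j^2)$. Taking the $a_j$ small enough makes this supremum at most $1/10$, so that $1\le f''\le3$. Then $|f'(x)|\ge|x-x^*|$, which gives the last assertion. ∎

## Appendix B. Proof of Theorem 5.8

*Part (a).* The subgraphs of a subanalytic family have finite Vapnik–Chervonenkis dimension [9, Chapter 5]. Its covering numbers in $L^1(2\mathcal B)$ are therefore polynomial in the inverse radius [27, Theorem 2.6.7].

Each member has a critical point in $\mathcal B$, so it is $3L$-Lipschitz on $2\mathcal B$. Two members that differ by $\delta\le1$ at a point thus differ by at least a constant times $\delta^{d+1}$ in $L^1$. Consequently, for $\delta=W^{-1/2}$, the family contains a $\delta$-net $\mathcal F_\delta$ for the supremum norm on $2\mathcal B$ with $\log|\mathcal F_\delta|=O(\log W)$.

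Put $s^2=1+\sigma^2$ and $\lambda=1/(6s^2)$, and let $h\in(0,1]$ be chosen below. Give each $g\in\mathcal F_\delta$ the initial weight $1/|\mathcal F_\delta|$. In round $t$, proceed as follows.

1. Let $\bar f_t$ be the average of $\mathcal F_\delta$ under the normalized weights, and let $X_t$ minimize $\bar f_t$ on $\mathcal B$. The minimizer is interior, so $\nabla\bar f_t(X_t)=0$.
2. Call the oracle at $Y_t=X_t+hU_t$, with $U_t$ uniform on the unit sphere, and observe $F_t$.
3. Put $a=g(Y_t)-\bar f_t(Y_t)$ and $R=F_t-\bar f_t(Y_t)$. Multiply the weight of $g$ by
$$m_t(g)=1+\lambda aR+\lambda^2a^2R^2-\lambda^2s^2a^2 .$$

Return $X_t$ for a uniformly random $t\in\{1,\dots,W\}$.

Since $|a|\le1$, we have $m_t(g)\ge1/2$. Given the past and $Y_t$, the variable $R$ has mean $b_t=f(Y_t)-\bar f_t(Y_t)$ and second moment at most $s^2$. The weighted average of $a$ is zero, so the total weight is a supermartingale. By Jensen's inequality, every $g\in\mathcal F_\delta$ satisfies

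$$\sum_{t=1}^W\mathbb E\log m_t(g)\le\log|\mathcal F_\delta| .$$

For $x\in\mathbb R$ and $0\le y\le1/4$, we have $1+x+x^2\ge3/4$, and therefore

$$\log(1+x+x^2-y)\ge\log(1+x+x^2)+\log(1-4y/3)\ge x-x^2-2y .$$

Take $g$ within $\delta$ of $f$. The conditional expectation of $\log m_t(g)$ is then at least

$$\lambda ab_t-3\lambda^2s^2a^2=\frac\lambda2\big(b_t^2-(a-b_t)^2\big)\ge\frac\lambda2(b_t^2-\delta^2).$$

It follows that

$$\frac1W\sum_{t=1}^W\mathbb E\,b_t^2\le\epsilon_W:=\frac{12s^2\log|\mathcal F_\delta|}{W}+\delta^2=O\Big(\frac{\log W}W\Big).$$

By the divergence theorem, the average of $\nabla(f-\bar f_t)$ over $X_t+h\mathcal B$ equals $(d/h)\,\mathbb E_t[b_tU_t]$, where $\mathbb E_t$ conditions on the past. By the Cauchy–Schwarz inequality, its norm is at most $(\sqrt d/h)(\mathbb E_tb_t^2)^{1/2}$. This average differs from $\nabla(f-\bar f_t)(X_t)=\nabla f(X_t)$ by at most $2Lh$. Hence

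$$\mathbb E\|\nabla f(X)\|^2\le2d\,\epsilon_W/h^2+8L^2h^2 .$$

For large $W$, take $h^2=\sqrt{d\,\epsilon_W}/L\le1$. The bound becomes $10L\sqrt{d\,\epsilon_W}$. For the finitely many remaining $W$, return $0$ and increase $K$.

*Part (b).* Let $\chi(u)=u(1-u^2)^2$ for $|u|\le1$, and $\chi(u)=0$ otherwise. Then $|\chi|\le1$, $\chi'(0)=1$, and $\chi'$ is $8$-Lipschitz. For $0<|a|\le1$, put

$$f_a(x)=\frac14+\frac{x^2}8+\frac{a^2}{64}\,\chi(x/a).$$

This semialgebraic family satisfies the hypotheses. Moreover, $f_a''\in[1/8,3/8]$ almost everywhere, and $f_a'(0)=a/64$.

Take $a=W^{-1/4}$. Since $|f_a-f_{-a}|\le a^2/32$, the bound (A.1) gives

$$\mathbb P_{f_a}\{X\ge0\}+\mathbb P_{f_{-a}}\{X<0\}\ge63/64 .$$

On each of these events, the derivative of the corresponding objective at $X$ has modulus at least $W^{-1/4}/64$. This proves (b). ∎
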